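\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ket}[1]{\lvert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\rvert}
\newcommand{\ip}[2]{\langle{#1}|{#2}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On the sharp survival probability when eigenvalues dive into the continuum}
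\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a bound state which is pushed adiabatically into the continuous spectrum and restored a macroscopic time later. For the quantum dot model of Cornean, Jensen, Kn\"orr and Nenciu we prove that the survival probability is asymptotic to an explicit constant times $\eta^{2\nu+1}$. Here $\eta$ is the adiabatic parameter and $\nu$ is the order of vanishing of the coupling function at zero momentum. The coupling need not be weak. The result includes $\nu=0$, where the bound state becomes a threshold resonance, a case those authors left open. The method also applies to the ground state of a three-dimensional potential well. Finally, we find the optimal error in the adiabatic theorem up to the threshold and the decay law of the critical eigenvector.
\end{abstract}

\section{Introduction}

We consider a bound state whose energy is slowly raised until it enters the continuous spectrum, and is later lowered again. We ask how much of the state is recovered as the adiabatic parameter $\eta$ tends to zero.

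Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN} examined this question for a quantum dot coupled to the three-dimensional Laplacian through a function $\varphi$. They proved that the survival probability tends to zero, assuming weak coupling, a dispersive condition, and $\widehat\varphi(0)=0$. The last condition makes the bound state a true eigenvector at the threshold. Their theorem gives no rate, and they list the case of a threshold resonance as open. Threshold resonances are also excluded in the proof of adiabatic pair creation by Pickl and D\"urr \cite{PD}; see \cite{N,CJN} for related work. Yet a resonance is the generic case for the dot, and it is the only case for the ground state of a short-range well in three dimensions.

The other rigorous results on this question that we know of concern special models. Fedotov \cite{F} describes the disappearance of eigenvalues for a particular one-dimensional operator, and \cite{BFG,GJY} treat a harmonic oscillator whose frequency is switched off and on. In physics the problem goes back to the solvable models of Demkov and Osherov \cite{D,DO} and Devdariani \cite{De}. Sokolovski and Pons \cite{SP} argue, formally and numerically, that the survival probability vanishes when the level crosses the threshold. The recent paper \cite{A} concerns a level which only touches it.

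Our main result is the exact leading term of the survival probability, for both types of threshold. We deduce it from an abstract formula which also covers Schr\"odinger operators. In addition we replace the two quantitative estimates in the main theorem of \cite{CJKN} by optimal ones.

The results are stated next. Section~\ref{sec:general} proves the abstract formula, and Sections~\ref{sec:i}--\ref{sec:iv} prove the four parts of the main theorem.

\subsubsection*{Setting and results}

The model of \cite{CJKN} acts in $L^2(\R^3)\oplus\mathbb C$ and is given by
\begin{equation}\label{model}
H(E)=\begin{bmatrix}-\Delta&\tau\ket\varphi\\ \tau\bra\varphi&E\end{bmatrix}.
\end{equation}
We write $\varsigma=(0,1)$ and $r_0(z)=(-\Delta-z)^{-1}$. Inner products are antilinear in the first entry, and $\widehat\varphi$ is the unitary Fourier transform.

\begin{assumption}\label{as:coupling}
We have $\tau\in\R\setminus\{0\}$, $\varphi\neq0$, and $(1+\abs x)^n\varphi\in L^2(\R^3)$ for all $n$.
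\end{assumption}

Let $\nu\in\{0,1,\dots,\infty\}$ be the order of vanishing of the smooth function $\widehat\varphi$ at $0$. The spectral density of $-\Delta$ in the vector $\tau\varphi$ is
\[
\rho(\lambda)=\frac{\tau^2}{2}\lambda^{1/2}\int_{\mathbb S^2}\abs{\widehat\varphi(\lambda^{1/2}\omega)}^2d\omega .
\]
If $\nu<\infty$, there is a $\beta>0$ such that
\begin{equation}\label{rho}
\rho(\lambda)=\beta\lambda^p+\cO(\lambda^{p+1})\quad\text{as }\lambda\downarrow0,\qquad p=\nu+\tfrac12 .
\end{equation}
The Feshbach formula reads
\begin{equation}\label{feshbach}
\ip{\varsigma}{(H(E)-z)^{-1}\varsigma}=\frac1{E-\Lambda(z)},\qquad \Lambda(z)=z+\tau^2\ip{\varphi}{r_0(z)\varphi}.
\end{equation}
On $(-\infty,0]$ the function $\Lambda$ increases from $-\infty$ to $E_c:=\Lambda(0)$. Thus $H(E)\ge0$ for $E\geq E_c$. For $E<E_c$ there is one negative eigenvalue $\lambda(E)$, which is simple and solves $\Lambda(\lambda)=E$. We denote a normalized eigenvector by $\Psi(E)$ and its projection by $P(E)$.

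The vector $(-\tau(-\Delta)^{-1}\varphi,1)$ is annihilated by $H(E_c)$. If $\nu=0$ it is not square integrable, and the threshold is a resonance. If $\nu\ge1$ we normalize it as
\[
\Psi_c=(f_c,\sqrt Z),\qquad f_c=-\tau\sqrt Z(-\Delta)^{-1}\varphi,\qquad Z^{-1}=1+\int_0^\infty\frac{\rho(\lambda)}{\lambda^2}d\lambda ,
\]
and write $P_c$ for its projection.

\begin{assumption}\label{as:profile}
The function $E(\cdot)$ is in $C^2([-1,0])$. There are $-1<s_c<s_c'<0$ such that $E(s)>E_c$ on $(s_c,s_c')$ and $E(s)<E_c$ outside $[s_c,s_c']$. Moreover, $v:=E'(s_c)>0$ and $v':=-E'(s_c')>0$.
\end{assumption}

We put $L=s_c'-s_c$ and $E_m=\max E(\cdot)$. The next condition is the dispersive assumption of \cite{CJKN}.

\begin{assumption}\label{as:disp}
There is an $E_a\in(E_c,E_m]$ such that $\Lambda(\lambda+i0)\neq E_a$ for all $\lambda>0$.
\end{assumption}

We work in macroscopic time. The propagator solves $i\eta\partial_sU_\eta(s,s_0)=H(E(s))U_\eta(s,s_0)$ with $U_\eta(s_0,s_0)=\mathrm{Id}$. The survival amplitude and probability are
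\[
A_\eta=\ip{\Psi(E(0))}{U_\eta(0,-1)\Psi(E(-1))},\qquad \mathcal P_\eta=\abs{A_\eta}^2 .
\]

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:coupling} and~\ref{as:profile} hold. All limits refer to $\eta\downarrow0$.
\begin{enumerate}
\item[{\rm (i)}] {\bf (The survival probability, with or without a threshold resonance)}

Let Assumption~\ref{as:disp} hold. If $0\le\nu<\infty$, then
\begin{equation}\label{main1}
\mathcal P_\eta=\frac{4\pi^2\beta^2\,\Gamma(\nu+\frac32)^2}{vv'L^{2\nu+3}}\;\eta^{2\nu+1}\,(1+o(1)).
\end{equation}
In the resonant case $\nu=0$ this becomes
\begin{equation}\label{main2}
\mathcal P_\eta=\frac{q^4}{16\pi\,vv'L^3}\;\eta\,(1+o(1))
\end{equation}
with $q=\abs{\tau\int\varphi\,dx}$. If $\nu=\infty$, then $\mathcal P_\eta=\cO(\eta^N)$ for every $N$.

\item[{\rm (ii)}] {\bf (The ground state of a potential well)}

Let $0\le W\in L^\infty(\R^3)$ be non-zero, with $W(x)=\cO(\abs x^{-n})$ for all $n$. Let $\ev\geq0$ be the normalized top eigenfunction of $T_0=W^{1/2}(-\Delta)^{-1}W^{1/2}$. Replace \eqref{model} by $H(E)=-\Delta+EW$, with ground state $\Psi(E)$, and take $E_c=-1/\norm{T_0}$ in Assumption~\ref{as:profile}. Then \eqref{main2} holds with $q=\abs{E_c}\int W^{1/2}\ev\,dx>0$.

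\item[{\rm (iii)}] {\bf (The optimal adiabatic theorem up to the threshold)}

For the model \eqref{model} with $1\le\nu<\infty$, put $\alpha=\min\{1,(2\nu-1)/8\}$. Then
\begin{equation}\label{main3}
\norm{U_\eta(s_c,-1)P(E(-1))U_\eta^*(s_c,-1)-P_c}\le C\eta^{\alpha}.
\end{equation}
If $\nu\le4$, that is if $\alpha<1$, the left hand side is also at least $c\eta^\alpha$ for some $c>0$ and all small $\eta$.

\item[{\rm (iv)}] {\bf (The decay law of the critical eigenvector)}

For the model \eqref{model} with $1\le\nu<\infty$, and for every $x\ge0$,
\begin{equation}\label{main4}
\abs{\ip{\Psi_c}{U_\eta(s_c+x\eta^{\frac2{2\nu+3}},s_c)\Psi_c}}^2\longrightarrow
\exp\Bigl(-\frac{2\pi\beta Z^{p+1}v^p}{p+1}\,x^{p+1}\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\
\begin{enumerate}
\item Theorem~1.3 of \cite{CJKN} requires $\nu\ge1$ and small $\tau$. It gives $\mathcal P_\eta\to0$ in place of \eqref{main1}. In \eqref{main3} it gives the exponent $1/13$, improved to $1$ when $\nu\ge7$. It shows that $\Psi_c$ persists for times of order $\eta^{4/(2\nu+7)}$, which is shorter than the true scale in \eqref{main4}.

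\item Assumption~\ref{as:profile} asks for transversal crossings but not for monotonicity. For $\nu\ge1$ and degenerate crossings we still obtain $\mathcal P_\eta=\cO(\eta)$; see Remark~\ref{rem:degenerate}.

\item Since $\im\Lambda(\lambda+i0)=\pi\rho(\lambda)$, the values of $E_a$ excluded by Assumption~\ref{as:disp} lie in the image of $\{\lambda>0:\rho(\lambda)=0\}$ under a smooth map. The assumption therefore holds for every $\tau$ when this set is null, for example when $\varphi$ decays exponentially. It cannot simply be dropped, by \cite[Theorem~1.3(iv)]{CJKN}.

\item In (ii) the scattering length $a(E)=\frac E{4\pi}\ip{W^{1/2}}{(1+ET_0)^{-1}W^{1/2}}$ behaves like $q^2/(4\pi(E_c-E))$ near $E_c$. With $\mu(s)=1/a(E(s))$, formula \eqref{main2} takes the universal form
\[
\mathcal P_\eta\sim\frac{\pi\eta}{\abs{\mu'(s_c)\mu'(s_c')}\,L^3}.
\]
For zero-range models such a law may well be implicit in the physics literature cited above. Likewise, \eqref{main4} is what Fermi's golden rule predicts. We claim the proofs and the general formulas.

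\item The two-sided comparison with one fixed overcritical Hamiltonian is taken from \cite{CJKN}. An integral equation for the dot amplitude is also used in \cite{JM}, in a weak coupling regime. Our main new step is Proposition~\ref{prop:jump}. It rests on a positive commutator argument of Putnam--Kato type \cite{K2}, carried out in Howland's space of functions of time \cite{H}. No approximation of the wave function near the threshold is needed for it.
\end{enumerate}
\end{remark}

\section{A general recapture formula}\label{sec:general}

Let $H_a\ge0$ be self-adjoint in a Hilbert space $\mathcal H$, let $B\colon\mathcal H\to\mathcal K$ be a bounded operator into another Hilbert space, and let $E_a\in\R$. In this section
\[
H(E)=H_a+(E-E_a)B^*B,\qquad K(t)=Be^{-itH_a}B^* .
\]

\begin{assumption}\label{as:abstract}
\
\begin{enumerate}
\item[(a)] For some $p>0$ we have $K=K_0+K_1$ on $(0,\infty)$, where $K_0$ is $C^2$ in norm and
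\[
\norm{K_0^{(j)}(t)}\le Ct^{-1-p-j}\quad(j=0,1,2),\qquad \norm{K_1(t)}\le Ct^{-3-p}.
\]
\item[(b)] The norm of $\Sigma=i\int_0^\infty K(t)dt$ is positive and is an isolated simple eigenvalue of $\Sigma$, with unit eigenvector $\ev$. We set $E_c=E_a-1/\norm\Sigma$.
\item[(c)] For $E<E_c$ the bottom of the spectrum of $H(E)$ is an isolated simple eigenvalue $\lambda(E)<0$, with unit eigenvector $\Psi(E)$.
\end{enumerate}
\end{assumption}

By (a) we have $\norm{K(t)}\le C(1+t)^{-1-p}$. Since $B(H_a-z)^{-1}B^*=i\int_0^\infty e^{izt}K(t)dt$ for $\im z>0$, the operator $\Sigma$ is the increasing norm limit of $B(H_a+\kappa)^{-1}B^*$ as $\kappa\downarrow0$. Hence $\Sigma\ge0$ and $B^*B\le\norm\Sigma H_a$. In particular $H(E_c)\ge0$.

\begin{theorem}\label{thm:abstract}
Let Assumptions~\ref{as:abstract} and~\ref{as:profile} hold, and suppose that $E(s_a)=E_a$ for some $s_a\in(s_c,s_c')$. Then
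\[
\abs{A_\eta}=\frac{2\pi(E_a-E_c)^2}{\eta\sqrt{vv'}}\,\abs{\ip{\ev}{K(L/\eta)\ev}}+o(\eta^p).
\]
\end{theorem}

Throughout the proof we write
\[
\psi(s)=U_\eta(s,-1)\Psi(E(-1)),\qquad u(s)=B\psi(s),\qquad \eps(s)=E(s)-E_a .
\]
Constants are independent of $\eta$, and $\cO(\eta^\infty)$ means $\cO(\eta^N)$ for every $N$. We use the adiabatic theorem with a gap \cite{K1,T} in the following form. Choose $\Psi(E)$ smooth with $\ip{\Psi}{\partial_E\Psi}=0$. Then for each fixed $s_1<s_c$, uniformly on $[-1,s_1]$,
\begin{equation}\label{gap}
\psi(s)=e^{-i\Theta(s)/\eta}\Psi(E(s))+\cO(\eta),\qquad\Theta(s)=\int_{-1}^s\lambda(E(r))dr .
\end{equation}

\subsection{Reduction to a double integral}

Let $\lambda_-=\lambda(E(-1))$. Fix a smooth function $\theta$ which vanishes for $s\le-2$ and equals $1$ for $s\ge-3/2$. Define
\[
w(s)=\eps(s)u(s)\quad(-1\le s\le0),\qquad w(s)=\theta(s)e^{-i\lambda_-(s+1)/\eta}w(-1)\quad(s<-1).
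\]
The eigenvalue equation gives $\psi(-1)=-(H_a-\lambda_-)^{-1}B^*w(-1)$. Since $H_a-\lambda_-\ge\abs{\lambda_-}$, repeated integration by parts shows that
\[
\psi(-1)=-\frac i\eta\int_{-2}^{-1}e^{i(r+1)H_a/\eta}B^*w(r)dr+\cO(\eta^\infty).
\]
Duhamel's formula now yields, uniformly for $s\in[-1,0]$,
\begin{align}
\psi(s)&=-\frac i\eta\int_{-2}^se^{-i(s-r)H_a/\eta}B^*w(r)dr+\cO(\eta^\infty),\label{duhamel}\\
u(s)&=-i\int_0^\infty K(t)w(s-\eta t)dt+\cO(\eta^\infty).\label{volterra}
\end{align}

Let $\tilde\psi(s)=U_\eta(s,0)\Psi(E(0))$. In the complex conjugate Hilbert space, $\tilde\psi(-1-s)$ is a forward solution for the profile $E(-1-s)$. This operation replaces $K(t)$ by $K(t)^*$ and preserves all our assumptions. Every statement about $\psi$ therefore has a mirror image for $\tilde\psi$. In particular, there is a function $\tilde w$ on $[-1,1]$, equal to $\eps B\tilde\psi$ on $[-1,0]$, such that
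\[
\tilde\psi(s)=\frac i\eta\int_s^1e^{-i(s-r)H_a/\eta}B^*\tilde w(r)dr+\cO(\eta^\infty).
\]
Since $A_\eta=\ip{\tilde\psi(s_a)}{\psi(s_a)}$, we obtain
\begin{equation}\label{double}
A_\eta=-\frac1{\eta^2}\int_{s_a}^1\int_{-2}^{s_a}\bigl\langle\tilde w(s')\big|K\bigl(\tfrac{s'-s}\eta\bigr)w(s)\bigr\rangle\,ds\,ds'+\cO(\eta^\infty).
\end{equation}

\begin{remark}\label{rem:degenerate}
Formula \eqref{double} does not use $v,v'>0$. We always have $\norm{w(s)}\le C\abs{s-s_a}$, and likewise for $\tilde w$. If $p\ge3/2$, then $\abs{A_\eta}\le C\eta^{1/2}\int_0^3r^3r^{-5/2}dr$, and so $\mathcal P_\eta=\cO(\eta)$. This is the estimate used for the term $I_4$ in \cite{CJKN}. For $p=1/2$, taking absolute values in \eqref{double} gives no decay, and we must use the oscillations of $w$.
\end{remark}

\subsection{A flux identity}

For vector-valued functions of time we put
\[
\F f(\xi)=\int e^{i\xi s}f(s)ds,\qquad (f,g)=\int\ip{f(s)}{g(s)}ds,\qquad\norm f_2^2=(f,f).
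\]
Then $\F$ turns $D=i\partial_s$ into multiplication by $\xi$. Let $\Pi_\xi=1_{(\xi,\infty)}(D)$ and $\Pi_\xi^\perp=1-\Pi_\xi$. For a real $G\in C_c^2(\R)$, Plancherel's theorem gives
\begin{equation}\label{hankel}
\abs{(\Pi_\xi f,G\,\Pi_\xi^\perp f)}\le\frac{\sup\norm{\F f}^2}{(2\pi)^2}\int_0^\infty r\abs{\F G(r)}dr .
\end{equation}
Indeed, the pairs $\xi_1>\xi>\xi_2$ with $\xi_1-\xi_2=r$ are parametrized by an interval of length $r$. Finally, let $I_\delta=[s_c-\delta,s_c+\delta]$.

\begin{lemma}\label{lem:flux}
There are $\delta_0,C>0$ with the following property. Let $\delta\le\delta_0$, let $\chi\in C^1(\R)$ be real and supported in $I_\delta$, and let $M=\sup_\xi\norm{\F(\chi u)(\xi)}$. Then for all $\xi\in\R$,
\begin{equation}\label{flux}
\Bigl|\frac v{4\pi}\norm{\F(\chi u)(\xi)}^2+\eta\re(\Pi_\xi\chi\psi,\chi'\psi)\Bigr|\le C\delta M^2 ,
\end{equation}
and
\begin{equation}\label{LZ}
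M^2\le C\eta\norm\chi_2\norm{\chi'}_2 .
\end{equation}
\end{lemma}

\begin{proof}
Translate time so that $s_c=0$. Cutting off the Taylor remainder at scale $\delta$, we write $E(s)=E_c+vs+G(s)$ on $I_\delta$. Here $G\in C_c^2$ is real and supported in $I_{2\delta}$, with $\abs{G'}\le C\delta$ and $\abs{G''}\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{wiener}
\int\abs r\abs{\F G(r)}dr\le C\bigl(\delta^{-1/2}\norm{G'}_2+\delta^{1/2}\norm{G''}_2\bigr)\le C\delta .
\end{equation}
The functions $\Phi=\chi\psi$ and $y=\chi u=B\Phi$ satisfy
\[
(\eta D-H(E_c))\Phi-B^*(vs+G)y=i\eta\chi'\psi .
\]
Pair this equation with $\Pi_\xi\Phi$. The operator $\eta D-H(E_c)$ is symmetric and commutes with $\Pi_\xi$, so its contribution is real. Taking imaginary parts gives
\[
v\im(\Pi_\xi y,sy)+\eta\re(\Pi_\xi\Phi,\chi'\psi)=-\im(\Pi_\xi y,G\,\Pi_\xi^\perp y).
\]
Since $\F(sy)=-i(\F y)'$, we have
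\[
\im(\Pi_\xi y,sy)=-\frac1{4\pi}\int_\xi^\infty\frac{d}{dr}\norm{\F y(r)}^2dr=\frac1{4\pi}\norm{\F y(\xi)}^2 .
\]
Now \eqref{flux} follows from \eqref{hankel} and \eqref{wiener}. Taking the supremum over $\xi$ gives $(\frac v{4\pi}-C\delta)M^2\le\eta\norm\chi_2\norm{\chi'}_2$. This proves \eqref{LZ} if $\delta_0$ is small.
\end{proof}

Fix a real $\chi_1\in C_c^\infty((-1,1))$ which equals $1$ on $[-\frac12,\frac12]$, and put $\chi_\delta(s)=\chi_1((s-s_c)/\delta)$. The product $\norm{\chi_\delta}_2\norm{\chi_\delta'}_2$ does not depend on $\delta$.

\begin{lemma}\label{lem:value}
For $\delta\le\delta_0$ and $R\ge1$,
\[
\limsup_{\eta\downarrow0}\Bigl|\frac v{2\pi\eta}\norm{\F(\chi_\delta u)(-R)}^2-1\Bigr|\le C\delta+C_\delta R^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_{-R}$ and $\chi_\delta'=\chi_-+\chi_+$, with $\chi_-$ supported to the left of $s_c$ and $\chi_+$ to the right. We have $(\chi_\delta\psi,\chi_+\psi)=\int\chi_\delta\chi_+=-\frac12$. By Lemma~\ref{lem:flux} it therefore suffices to prove
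\begin{equation}\label{twoparts}
\lim_{\eta\downarrow0}\norm{\Pi\chi_-\psi}_2=0,\qquad\norm{\Pi^\perp\chi_+\psi}_2^2\le C_\delta/R .
\end{equation}

On the support of $\chi_-$ we may use \eqref{gap}, and there $\Theta'\le-c<0$. For $\xi\ge-R$ and small $\eta$, one integration by parts bounds the Fourier transform of $\chi_-e^{-i\Theta/\eta}\Psi(E(\cdot))$ by $C_\delta(\xi+c/\eta)^{-1}$. This proves the first statement.

Put $\Phi=\chi_+\psi$ and $y=B\Phi$. Choose $0\le G\in C_c^2(\R)$ equal to $E(\cdot)-E_c$ on the support of $\chi_+$. Then
\[
(H(E_c)-\eta D)\Phi+B^*Gy=-i\eta\chi_+'\psi .
\]
We pair with $\Pi^\perp\Phi$ and take real parts. Since $H(E_c)\ge0$ and $G\ge0$,
\[
\eta R\norm{\Pi^\perp\Phi}_2^2\le\abs{(\Pi^\perp y,G\,\Pi y)}+\eta\norm{\chi_+}_2\norm{\chi_+'}_2 .
\]
The right hand side is at most $C_\delta\eta$, by \eqref{hankel} and by \eqref{LZ} applied to $\chi_+$.
\end{proof}

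\subsection{Concentration at the critical time}

Fix $b\in(s_a,s_c')$, and set
\[
Jf(s)=\int_{-2}^sf(r)dr,\qquad\norm f_*=\norm{Jf}_{L^2(-2,b)} .
\]
The next result says that, in this weak norm, $w$ is a point mass at $s_c$.

\begin{proposition}\label{prop:jump}
There are numbers $c_\eta\in\mathbb C$ such that
\[
\norm{Jw-c_\eta\ev\,1_{(s_c,\infty)}}_{L^2(-2,b)}=o(\eta^{1/2}),\qquad
\abs{c_\eta}^2=\frac{2\pi(E_a-E_c)^2}{v}\,\eta\,(1+o(1)).
\]
In particular $\norm w_*\le C\eta^{1/2}$.
\end{proposition}

\begin{proof}
We need two elementary facts. First, if $m$ is an operator-valued $C^1$ function, then $J(mf)=mJf-J(m'Jf)$. Hence
\begin{equation}\label{mult}
\norm{mf}_*\le C_m\norm f_* .
\end{equation}
Second, if $f$ is supported in $I_\delta$, then
\begin{equation}\label{step}
\norm{Jf-\F f(0)1_{(s_c,\infty)}}_2\le C\delta^{1/2}\sup\norm{\F f}.
\end{equation}
To see this, note that the difference vanishes outside $I_\delta$. Let $g$ be the convolution of $f$ with $e^{-s/\delta}1_{(0,\infty)}(s)$. Plancherel's theorem gives $\norm g_2\le\delta^{1/2}\sup\norm{\F f}$. Moreover $Jf=g+\delta^{-1}Jg$, and $g$ vanishes to the left of $I_\delta$. Thus $\norm{Jf}_{L^2(I_\delta)}\le3\norm g_2$, which gives \eqref{step}.

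By \eqref{volterra}, on $[-1,b]$ we have
\begin{equation}\label{elliptic}
(1+\eps(s)\Sigma)u(s)=\mathcal R(s)+\cO(\eta^\infty),\qquad \mathcal R(s):=-i\int_0^\infty K(t)\bigl(w(s-\eta t)-w(s)\bigr)dt .
\end{equation}
Since $w$ is bounded and vanishes for $s\le-2$, we have $\norm{w(\cdot-\eta t)-w}_*\le\min\{C\eta t,2\norm w_*\}$. Splitting the integral at $t=\eta^{-1/4}$ gives
\begin{equation}\label{Rbound}
\norm{\mathcal R}_*\le C\eta^{3/4}+C\eta^{p/4}\norm w_* .
\end{equation}
For $s\in(s_c,b]$ we have $\eps(s)>-1/\norm\Sigma$, so $1+\eps(s)\Sigma$ is invertible. Let $Q=1-\ket\ev\bra\ev$. After decreasing $\delta_0$, we may assume that for $s\in I_{\delta_0}$ we have $\eps(s)<0$ and $1+\eps(s)\Sigma$ is invertible on the range of $Q$.

Write $1=\chi_{\rm l}+\chi_\delta+\chi_{\rm r}$, with $\chi_{\rm l}$ supported to the left of $s_c$ and $\chi_{\rm r}$ to the right. We estimate the corresponding pieces of $w$.

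Extend $\Theta$ by $\Theta(s)=\lambda_-(s+1)$ for $s<-1$. By \eqref{gap}, up to an error $\cO(\eta)$ the function $\chi_{\rm l}w$ is $e^{-i\Theta/\eta}$ times a fixed Lipschitz function. On its support $\Theta'$ is Lipschitz and bounded away from zero. Integration by parts gives
\begin{equation}\label{piece1}
\norm{\chi_{\rm l}w}_*\le C_\delta\eta .
\end{equation}
Inverting $1+\eps\Sigma$ in \eqref{elliptic}, and using \eqref{mult} and \eqref{Rbound}, we get
\begin{equation}\label{piece2}
\norm{\chi_{\rm r}w}_*+\norm{\chi_\delta Qw}_*\le C_\delta\bigl(\eta^{3/4}+\eta^{p/4}\norm w_*\bigr).
\end{equation}
Finally, \eqref{LZ} with $\chi=\chi_\delta\eps$ gives
\begin{equation}\label{piece3}
\sup\norm{\F(\chi_\delta w)}\le C\eta^{1/2},\quad\text{with $C$ independent of $\delta$}.
\end{equation}

Take first $\delta=\delta_0$. By \eqref{step} and \eqref{piece3}, $\norm{\chi_\delta w}_*\le C\eta^{1/2}$. Adding the pieces gives $\norm w_*\le C\eta^{1/2}+C\eta^{p/4}\norm w_*$, and hence $\norm w_*\le C\eta^{1/2}$ for small $\eta$.

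Now let $\delta\le\delta_0$ be arbitrary and fixed. The right hand sides of \eqref{piece1} and \eqref{piece2} are $o(\eta^{1/2})$. Apply \eqref{step} and \eqref{piece3} to the remaining piece $\chi_\delta\ip\ev w\ev$. We find that the distance in $L^2(-2,b)$ from $Jw$ to the line $\mathbb C\,\ev1_{(s_c,\infty)}$ is at most $C(\delta\eta)^{1/2}+o(\eta^{1/2})$. Since $\delta$ is arbitrary, the distance is $o(\eta^{1/2})$. We define $c_\eta$ by orthogonal projection onto this line, and note that $c_\eta=\cO(\eta^{1/2})$.

To find $\abs{c_\eta}$, put $g(s)=\chi_\delta(s)e^{-iRs}/\eps(s)$. For fixed $\delta$ and $R$,
\[
\F(\chi_\delta u)(-R)=\int gw=-\int g'Jw=c_\eta g(s_c)\ev+o(\eta^{1/2}),
\]
and $\abs{g(s_c)}=1/(E_a-E_c)$. We insert this in Lemma~\ref{lem:value}, let $R\to\infty$, and then let $\delta\downarrow0$.
\end{proof}

\subsection{The region near $s_a$}

Let $s\le b$ and $0<d\le1$. Let $\gamma\in C^1(\R)$ vanish on $[s-d/2,\infty)$ and satisfy $0\le\gamma\le1$ and $\abs{\gamma'}\le C/d$. Then
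\begin{equation}\label{far}
\Bigl\|\frac1\eta\int K\bigl(\tfrac{s-r}\eta\bigr)\gamma(r)w(r)dr\Bigr\|\le Cd^{-3-p}\eta^{p+1/2}.
\end{equation}
Indeed, the $r$-derivative of $\eta^{-1}K_0((s-r)/\eta)\gamma(r)$ is $\cO(\eta^pd^{-2-p})$. So the contribution of $K_0$ is controlled by integrating by parts and using $\norm w_*\le C\eta^{1/2}$. The contribution of $K_1$ is $\cO(\eta^{p+2}d^{-3-p})$, because $w$ is bounded.

\begin{lemma}\label{lem:barrier}
There is an $h>0$ such that $\norm{w(s)}\le C\eta^{p+1/2}$ for $\abs{s-s_a}\le h$.
\end{lemma}

\begin{proof}
Put $\vartheta=2^{-4-p}$. Since $\eps(s_a)=0$, we can choose $h$ such that $[s_a-2h,s_a+2h]\subset(s_c,b)$ and $\abs{\eps(s)}\int_0^\infty\norm{K(t)}dt\le\vartheta$ on this interval. Let $m(r)=\sup_{\abs{s-s_a}\le r}\norm{u(s)}$.

Take $0<r<r+d\le2h$ and $\abs{s-s_a}\le r$. Choose $\gamma$ as above with $\gamma=1$ on $(-\infty,s-d]$, and write $w=(1-\gamma)w+\gamma w$ in \eqref{volterra}. By \eqref{far},
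\[
m(r)\le\vartheta\,m(r+d)+Cd^{-3-p}\eta^{p+1/2}.
\]
We iterate along $r_j=(2-2^{-j})h$, $j\geq0$. Since $m\le\norm B$, this gives
\[
m(h)\le C\eta^{p+1/2}\sum_{j\ge0}\bigl(\vartheta\,2^{3+p}\bigr)^j\le C\eta^{p+1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}

Fix $b'\in(s_c,s_a)$ and put $\tilde J\tilde w(s)=\int_s^1\tilde w$. The mirror image of Proposition~\ref{prop:jump} states that
\[
\norm{\tilde J\tilde w-\tilde c_\eta\ev1_{(-\infty,s_c')}}_{L^2(b',1)}=o(\eta^{1/2}),\qquad\abs{\tilde c_\eta}^2=\frac{2\pi(E_a-E_c)^2}{v'}\,\eta\,(1+o(1)).
\]
After decreasing $h$, Lemma~\ref{lem:barrier} holds for $\tilde w$ as well. Let $0\le\omega\le1$ be smooth, supported in $\abs{s-s_a}\le h$, and equal to $1$ for $\abs{s-s_a}\le h/2$. In \eqref{double} we split $w=\omega w+(1-\omega)w$, and likewise $\tilde w$.

The term containing $\omega w$ and $\omega\tilde w$ is bounded by
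\[
C\eta^{-2}\,\eta^{2p+1}\,\eta\int_0^\infty\norm{K(t)}dt=\cO(\eta^{2p}).
\]
The two mixed terms are bounded by $C\eta^{-1}\eta^{p+1/2}\eta^{p+1/2}=\cO(\eta^{2p})$, by Lemma~\ref{lem:barrier}, \eqref{far} and their mirror images.

In the last term we have $s'-s\ge h$, so $K_1$ contributes $\cO(\eta^{p+1})$. For $K_0$, put
\[
g(s',s)=(1-\omega(s'))(1-\omega(s))K_0\bigl(\tfrac{s'-s}\eta\bigr),\qquad s\le s_a\le s' .
\]
This kernel vanishes when $s$ or $s'$ is near $s_a$, and $\norm{\partial_s\partial_{s'}g}\le C\eta^{1+p}$. We integrate by parts in both variables and insert the two step functions:
\begin{align*}
\iint\ip{\tilde w(s')}{g(s',s)w(s)}\,ds\,ds'&=-\iint\ip{\tilde J\tilde w(s')}{\partial_s\partial_{s'}g(s',s)\,Jw(s)}\,ds\,ds'\\
&=\overline{\tilde c_\eta}\,c_\eta\ip{\ev}{g(s_c',s_c)\ev}+o(\eta^{2+p}).
\end{align*}
Since $g(s_c',s_c)=K(L/\eta)+\cO(\eta^{3+p})$, we conclude that
\[
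A_\eta=-\eta^{-2}\,\overline{\tilde c_\eta}\,c_\eta\ip{\ev}{K(L/\eta)\ev}+o(\eta^p).
\]
The values of $\abs{c_\eta}$ and $\abs{\tilde c_\eta}$ give the theorem. \qed

\section{Proof of Theorem~\ref{thm:main}{\rm (i)}}\label{sec:i}

The passage from resolvent expansions to time decay is standard \cite{JK}. We prove the version that we need.

\begin{lemma}\label{lem:decay}
Let $H\ge0$ be self-adjoint and let $B$ be bounded. Suppose that $F(k)=B(H-k^2)^{-1}B^*$ extends norm continuously from $\im k>0$ to $\im k\ge0$. Suppose also that $F$ is smooth on $\R$, with all derivatives bounded. Define
\[
\varrho(k^2)=\frac{F(k)-F(-k)}{2\pi i},\qquad k>0 .
\]
If $\varrho(\lambda)=\varrho_0\lambda^p+\cO(\lambda^{p+1})$ as $\lambda\downarrow0$, where $p\in\{\frac12,\frac32,\dots\}$, then $K(t)=Be^{-itH}B^*$ satisfies Assumption~\ref{as:abstract}{\rm(a)}, and
\[
K(t)=\Gamma(p+1)(it)^{-1-p}\varrho_0+\cO(t^{-2-p})\quad\text{as }t\to\infty .
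\]
\end{lemma}

\begin{proof}
By Stone's formula, $K(t)=\int_0^\infty e^{-it\lambda}\varrho(\lambda)d\lambda$ in the weak sense. The function $F(k)-F(-k)$ is smooth and odd. By Taylor's formula we can therefore choose $\varrho_1,\dots,\varrho_4$ such that
\[
\varrho_*(\lambda)=\varrho(\lambda)-\sum_{j=0}^4\varrho_j\lambda^{p+j}e^{-\lambda}
\]
satisfies $\varrho_*^{(m)}(\lambda)=\cO(\lambda^{p+5-m})$ as $\lambda\downarrow0$, for all $m$. Let $n=p+\frac72$, which is an integer at least $4$. Extended by zero, $\varrho_*$ is $C^n$ on $\R$. Since $\partial_\lambda=(2k)^{-1}\partial_k$, we have $\varrho_*^{(n)}(\lambda)=\cO(\lambda^{-n/2})$ at infinity, so $\varrho_*^{(n)}$ is integrable. The contribution $K_1$ of $\varrho_*$ is thus $\cO(t^{-n})$, and it is also bounded. The other terms contribute
\[
K_0(t)=\sum_{j=0}^4\Gamma(p+j+1)(1+it)^{-1-p-j}\varrho_j .\qedhere
\]
\end{proof}

For the model \eqref{model} we take $H_a=H(E_a)\ge0$, $\mathcal K=\mathbb C$ and $B=\bra\varsigma$. By \eqref{feshbach},
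\[
F(k)=\frac1{E_a-k^2-g(k)},\qquad g(k)=\tau^2\iint\overline{\varphi(x)}\,\frac{e^{ik\abs{x-y}}}{4\pi\abs{x-y}}\,\varphi(y)\,dx\,dy .
\]
By Assumption~\ref{as:coupling}, $g$ is continuous for $\im k\ge0$ and smooth on $\R$ with bounded derivatives. For real $k$ we have $g(-k)=\overline{g(k)}$. The denominator of $F$ equals $E_a-E_c>0$ at $k=0$, and it has no other real zeros by Assumption~\ref{as:disp}. Its modulus is therefore at least $c(1+k^2)$ on $\R$.

Thus Lemma~\ref{lem:decay} applies, with
\[
\varrho(\lambda)=\frac{\rho(\lambda)}{\abs{E_a-\Lambda(\lambda+i0)}^2},\qquad\varrho_0=\frac\beta{(E_a-E_c)^2}.
\]
We have $\Sigma=F(0)=1/(E_a-E_c)$, so the two definitions of $E_c$ agree and Assumption~\ref{as:abstract}(b) holds. Part (c) was noted after \eqref{feshbach}. Theorem~\ref{thm:abstract} now gives
\begin{equation}\label{amplitude}
\abs{A_\eta}=\frac{2\pi\beta\,\Gamma(p+1)}{\sqrt{vv'}\,L^{p+1}}\,\eta^p+o(\eta^p),
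\end{equation}
which is \eqref{main1}. If $\nu=0$, then $\beta=2\pi\tau^2\abs{\widehat\varphi(0)}^2=q^2/(4\pi^2)$, and \eqref{main2} follows. If $\nu=\infty$, the argument applies to every half-integer $p$, with $\varrho_0=0$. \qed

\section{Proof of Theorem~\ref{thm:main}{\rm (ii)}}\label{sec:ii}

Let $B=W^{1/2}$. For $\im k\ge0$ let $T(k)$ be the operator with kernel
\[
W^{1/2}(x)\,\frac{e^{ik\abs{x-y}}}{4\pi\abs{x-y}}\,W^{1/2}(y).
\]
In Hilbert--Schmidt norm, $T$ is continuous, and it is smooth on $\R$ with bounded derivatives. We have $T(0)=T_0$, and pointwise domination of the kernels gives $\norm{T(k)}\le\norm{T_0}$.

The compact operator $T_0$ improves positivity on $L^2(\{W>0\})$, so its top eigenvalue $-1/E_c$ is simple. By the Birman--Schwinger principle, $H(E)\ge0$ for $E\ge E_c$, while $H(E)$ has negative discrete spectrum for $E<E_c$. In the latter case the ground state is simple. For these facts see \cite[Sections XIII.3 and XIII.12]{RS}.

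Choose $E_a\in(E_c,0)$ in the range of $E(\cdot)$, and let $H_a=H(E_a)$. Since $\abs{E_a}\norm{T_0}<1$, a Neumann series shows that
\[
F(k)=T(k)(1+E_aT(k))^{-1}
\]
satisfies the hypotheses of Lemma~\ref{lem:decay} with $p=\frac12$. The top eigenvalue of $\Sigma=F(0)$ is simple, has the eigenvector $\ev$, and equals $1/(E_a-E_c)$. So Assumption~\ref{as:abstract} holds. Moreover,
\[
\varrho_0=\frac{F'(0)}{\pi i}=\frac1{4\pi^2}(1+E_aT_0)^{-1}\ket{W^{1/2}}\bra{W^{1/2}}(1+E_aT_0)^{-1}.
\]
Since $(1+E_aT_0)\ev=(1-E_a/E_c)\ev$, we get $(E_a-E_c)^2\ip{\ev}{\varrho_0\ev}=q^2/(4\pi^2)$. Theorem~\ref{thm:abstract} gives \eqref{amplitude} with $p=\frac12$ and $\beta=q^2/(4\pi^2)$, which is \eqref{main2}. \qed

\section{Proof of Theorem~\ref{thm:main}{\rm (iii)}}\label{sec:iii}

We return to the model \eqref{model}, with $p\ge3/2$. Translate time so that $s_c=0$, and denote $s$-derivatives by dots. For $s<0$ write $\lambda=\lambda(E(s))$ and $r_0=r_0(\lambda)$. A normalized eigenvector is
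\[
\Psi(s)=(f,a),\qquad f=-\tau a\,r_0\varphi,\qquad a=\Lambda'(\lambda)^{-1/2}.
\]
We have $\dot\lambda=a^2\dot E$. As $s\uparrow0$ we have $a^2\to Z$, $\lambda\sim Zvs$ and $\Psi(s)\to\Psi_c$. The product $\ip{\Psi}{\dot\Psi}$ is real, and hence zero.

\subsection{The upper bound}

Since $p$ is not an integer, \eqref{rho} gives
\[
\int_0^\infty\frac{\rho(x)}{(x-\lambda)^n}dx\le C(1+\abs s^{p+1-n}),\qquad n=1,2,\dots
\]
It follows that $\norm{r_0^n\varphi}\le C(1+\abs s^{(p+1)/2-n})$, and also that
\[
\abs{\dot a}+\abs{\ddot\lambda}\le C(1+\abs s^{p-2}),\qquad\abs{\ddot a}\le C(1+\abs s^{p-3}).
\]
Using the product rule and $p>1$, we obtain
\[
\norm{r_0^m\partial_s^jf}\le C(1+\abs s^{(p-1)/2-m-j}),\qquad m\geq0,\quad j=0,1,2 .
\]
Define $\Xi=(r_0\dot f,0)$. The relation $\ip\Psi{\dot\Psi}=0$ says that $\dot a=\tau\ip{\varphi}{r_0\dot f}$. Therefore $(H(E(s))-\lambda)\Xi=\dot\Psi$. The preceding bounds give
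\begin{equation}\label{Xi}
\norm\Xi+\norm{\ddot\Psi}\le C(1+\abs s^{(p-5)/2}),\qquad\norm{\dot\Xi}\le C(1+\abs s^{(p-7)/2}).
\end{equation}

Let $d=\eta^{1/2}$ and $\Theta(s)=\int_0^s\lambda$. We use the usual first order adiabatic ansatz, but freeze the correction at time $-d$:
\[
\psi_d(s)=e^{-i\Theta(s)/\eta}\bigl(\Psi(s)+i\eta\,\Xi(\min\{s,-d\})\bigr).
\]
For $s<-d$, the norm of $\eta^{-1}(i\eta\partial_s-H(E(s)))\psi_d$ equals $\eta\norm{\dot\Xi(s)}$. For $-d<s<0$ it is at most
\[
\norm{\dot\Psi(s)-\dot\Psi(-d)}+Cd\norm{\Xi(-d)},
\]
because $H(E(s))-\lambda$ is Lipschitz in $s$. By \eqref{Xi},
\[
\int_{-d}^0\norm{\dot\Psi(s)-\dot\Psi(-d)}ds\le\int_{-d}^0\abs s\norm{\ddot\Psi(s)}ds\le C(d^2+d^{(p-1)/2}).
\]
Let $\psi$ be the exact solution which equals $e^{-i\Theta/\eta}\Psi$ at the initial time. Duhamel's formula and \eqref{Xi} give
\begin{equation}\label{upper}
\norm{\psi(s)-e^{-i\Theta(s)/\eta}\Psi(s)}\le C\eta\bigl(1+\max\{\abs s,d\}^{(p-5)/2}\bigr),\qquad s\le0 .
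\end{equation}
At $s=0$ the right hand side is $C(\eta+\eta^{(p-1)/4})$. Since $(p-1)/4=(2\nu-1)/8$, this proves \eqref{main3}.

\subsection{The lower bound}

Now let $p<5$. We show that $\psi(0)$ has less weight than $\Psi_c$ at kinetic energies of order $d$. Fresnel integrals are bounded, so
\[
C_0=\sup_{\ell>0,\ \xi\in\R}\Bigl|\int_{-\ell}^0e^{i\xi y-iZvy^2/2}dy\Bigr|<\infty .
\]
Let $x=1/(8C_0)$, $\pi_d=1_{[xd,2xd]}(-\Delta)$ and $n_d=\sqrt Z\,\norm{\pi_d\tau\varphi}/d$. By \eqref{rho}, $n_d$ is bounded above and below by positive multiples of $d^{(p-1)/2}$. From the formula for $f_c$,
\[
\norm{\pi_df_c}\ge\frac{n_d}{2x}=4C_0n_d .
\]
Write $\psi=(\psi_1,\psi_2)$ and fix $\ell\ge1$. The equation for the first component gives
\[
\psi_1(0)=e^{i\ell\Delta/d}\psi_1(-\ell d)-\frac{i\tau}d\int_{-\ell}^0e^{-iy\Delta/d}\varphi\;\psi_2(yd)\,dy .
\]
By \eqref{upper}, $\psi_2(yd)\to\sqrt Ze^{-iZvy^2/2}$ uniformly on $[-\ell,0]$. Thus $\pi_d$ applied to the second term has norm at most $(C_0+o(1))n_d$.

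For the first term we use \eqref{upper} and $\norm{\pi_df(-\ell d)}\le Cn_d/\ell$. Since $\eta=o(n_d)$, we get
\[
\norm{\pi_d\psi_1(-\ell d)}\le\bigl(C\ell^{-1}+C\ell^{(p-5)/2}+o(1)\bigr)n_d ,
\]
with $C$ independent of $\ell$. For a large fixed $\ell$ and all small $\eta$ it follows that $\norm{\pi_d\psi_1(0)}\le2C_0n_d$. Hence $\norm{\psi(0)-e^{i\phi}\Psi_c}\ge2C_0n_d$ for every $\phi\in\R$. The projections onto the unit vectors $\psi(0)$ and $\Psi_c$ therefore differ in norm by at least $\sqrt2\,C_0n_d\ge c\eta^{(p-1)/4}$. \qed

\section{Proof of Theorem~\ref{thm:main}{\rm (iv)}}\label{sec:iv}

Again let $s_c=0$ and $p\ge3/2$, and put $s_\eta=x\eta^{1/(p+1)}$. We construct an approximate solution on $[0,s_\eta]$. Define
\[
\kappa_j(t)=\int_0^\infty e^{-it\lambda}\lambda^{-j}\rho(\lambda)d\lambda,\qquad j=0,1,2 .
\]
Lemma~\ref{lem:decay}, applied to $H=-\Delta$ and $B=\tau\bra\varphi$, gives $\abs{\kappa_0(t)}\le C(1+t)^{-1-p}$. We have $\kappa_{j+1}(t)=i\int_t^\infty\kappa_j$, so $\kappa_1$ is integrable. Also $\kappa_2(0)=Z^{-1}-1$. The boundary value
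\[
\Lambda(\lambda):=\Lambda(\lambda+i0)=\lambda+i\int_0^\infty\kappa_0(t)e^{i\lambda t}dt
\]
is $C^1$ on $\R$, with $\Lambda'(0)=Z^{-1}$ and $\im\Lambda=\pi\rho$.

For small $s\ge0$, let $\lambda(s)\sim Zvs$ be the solution of $\re\Lambda(\lambda(s))=E(s)$ near zero. Set $\gamma(s)=\pi Z\rho(\lambda(s))$ and $z(s)=\lambda(s)-i\gamma(s)$. For $s<0$ put $z(s)=0$. Then $z$ is Lipschitz. Define
\[
a(s)=\sqrt Z\exp\Bigl(-\frac i\eta\int_0^sz\Bigr),\qquad
f(s)=e^{is\Delta/\eta}f_c-\frac{i\tau}\eta\int_0^se^{i(s-r)\Delta/\eta}\varphi\,a(r)dr .
\]
By \eqref{rho},
\begin{equation}\label{golden}
\frac2\eta\int_0^{s_\eta}\gamma(s)ds\longrightarrow\frac{2\pi\beta Z^{p+1}v^p}{p+1}\,x^{p+1}.
\end{equation}
In particular $\abs a$ is bounded above and away from zero on $(-\infty,s_\eta]$. On $[0,s_\eta]$ we also have $\gamma\le C\eta^{p/(p+1)}\le C\eta^{1/2}$.

The vector $(f,a)$ equals $\Psi_c$ at $s=0$, and it solves the first component of the Schr\"odinger equation exactly. Since $a=\sqrt Z$ for $s<0$, the definitions give
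\begin{equation}\label{overlaps}
\tau\ip\varphi{f(s)}=-i\int_0^\infty\kappa_0(t)a(s-\eta t)dt,\qquad
\ip{f_c}{f(s)}=i\sqrt Z\int_0^\infty\kappa_1(t)a(s-\eta t)dt .
\end{equation}
For $0\le s\le s_\eta$ we claim that
\begin{equation}\label{shift}
\Bigl|\frac{a(s-\eta t)}{a(s)}-e^{i\lambda(s)t}(1+\gamma(s)t)\Bigr|\le C\min\{\eta t^2,\eta^{1/2}t\}.
\end{equation}
If $t\le\eta^{-1/2}$, the quotient is $\exp(iz(s)t+\cO(\eta t^2))$, and $\gamma(s)^2t^2\le C\eta t^2$. If $t\ge\eta^{-1/2}$, the left hand side is at most $C+\gamma(s)t\le C\eta^{1/2}t$. This proves \eqref{shift}.

The integral of the right hand side of \eqref{shift} against $\abs{\kappa_0}$ is $\cO(\eta^{p/2}+\eta)$. Furthermore, $i\int_0^\infty t\kappa_0(t)e^{i\lambda t}dt=-i(\Lambda'(\lambda)-1)$. The error in the second component is therefore
\begin{align*}
i\eta\dot a-E(s)a-\tau\ip\varphi f&=\bigl(z-E(s)+\Lambda(\lambda)-\lambda-i\gamma(\Lambda'(\lambda)-1)\bigr)a+\cO(\eta^{p/2}+\eta)\\
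&=i\gamma\bigl(Z^{-1}-\Lambda'(\lambda)\bigr)a+\cO(\eta^{p/2}+\eta),
\end{align*}
where $\lambda=\lambda(s)$. Divide by $\eta$ and integrate the modulus over $[0,s_\eta]$. The first term contributes $o(1)$, by \eqref{golden} and the continuity of $\Lambda'$. The second contributes $\cO(s_\eta\eta^{p/2-1}+s_\eta)$, which is $o(1)$ because
\[
\frac1{p+1}+\frac p2-1=\frac{p(p-1)}{2(p+1)}>0 .
\]
By Duhamel's formula, $U_\eta(s_\eta,0)\Psi_c=(f(s_\eta),a(s_\eta))+o(1)$.

For fixed $t$ we have $a(s_\eta-\eta t)-a(s_\eta)\to0$. Dominated convergence in \eqref{overlaps} then gives
\[
\ip{\Psi_c}{U_\eta(s_\eta,0)\Psi_c}=\sqrt Z\,a(s_\eta)\bigl(1+\kappa_2(0)\bigr)+o(1)=\frac{a(s_\eta)}{\sqrt Z}+o(1).
\]
Together with \eqref{golden} this proves \eqref{main4}. \qed

\section{Outlook}

Theorem~\ref{thm:abstract} describes the recapture as a product of three factors. These are a jump at $s_c$, the propagation by $K(L/\eta)$, and a jump at $s_c'$. The size of each jump is fixed by the crossing speed, through the flux identity \eqref{flux}. This is why threshold eigenvalues and threshold resonances can be treated together.

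Several cases are not covered here. We have no result for a resonance which is crossed with zero speed, or for the touching regime of \cite{SP,A}. For Dirac operators, Lemma~\ref{lem:flux} remains valid, since its proof does not use semiboundedness. However, the proof of Lemma~\ref{lem:value} does use it, and the second threshold adds an oscillating term to $K(t)$. For $N$-body operators with $N\ge3$ one would first need a substitute for Assumption~\ref{as:abstract}.

\end{document}
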